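# Closing the SMEFT fit of future DIS experiments with Higgs-tagged events

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an electron-proton collider such as the LHeC or FCC-eh can by itself determine all 17 dimension-6 Wilson coefficients that enter neutral-current deep-inelastic scattering (DIS), provided that events containing a Higgs boson are included. At tree level the inclusive cross section depends on at most 12 combinations of these coefficients, and it shares both flat directions of the Z-pole fit. We derive the lepton-Higgs angular distribution of $ep\to\ell hX$ in closed form. It determines exactly eleven coefficients when the hadronic tensor is left arbitrary, so this part of the result holds to all orders in QCD and needs no parton distributions. Combining it with inclusive data leaves no flat direction in a 22-parameter space that contains the original 17. We also give explicit estimators and evaluate their statistical errors at benchmark points.

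## I. INTRODUCTION

The Standard Model (SM) describes collider data well, but it does not account for dark matter, neutrino masses or the baryon asymmetry. If the missing physics is heavy, its effects can be organized in the Standard Model Effective Field Theory (SMEFT) [1, 2]. Fits of the SMEFT are often limited by flat directions. With flavor universality, ten coefficients affect the precision Z and W observables, and two combinations of them drop out [3, 4]. Global fits constrain these two with diboson and Higgs data, much more weakly than the other eight [5, 6].

The proposed Large Hadron-electron Collider (LHeC) and its counterpart at the Future Circular Collider (FCC-eh) would extend DIS to TeV energies [7]. Bissolotti, Boughezal and Simsek [8] fitted the ten coefficients above, together with seven semi-leptonic four-fermion coefficients, to inclusive neutral-current (NC) pseudodata. They concluded that these machines can remove the Z-pole degeneracies. Two difficulties remain. Inclusive DIS is a four-fermion process, so it obeys the reparameterization invariance [4] that causes the two exact flat directions. In addition, SMEFT effects can be partly absorbed into the parton distribution functions (PDFs) [9].

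Our goal is to overcome both difficulties with DIS events that contain a Higgs boson, which we call *tagged* events. Several ingredients are known:

- The tagged cross section can be written in terms of DIS structure functions [10].
- Azimuthal correlations probe the tensor structure of the $hVV$ vertex [11]. They have been studied at $ep$ colliders with fixed PDFs [12–14]. The closest work, by Sharma and Shivaji [13], varies one or two anomalous couplings at a time.
- Higgs contact interactions are tied to the directions that the Z pole misses [15].
- Angular moments have been used to separate operators in Higgs-strahlung [16].

To our knowledge it has not been shown which coefficients tagged DIS determines when all of them vary together and the proton structure is unknown. Our findings are as follows.

- Tagged events determine six of the 17 coefficients, and five further Higgs-gauge coefficients, for an arbitrary hadronic tensor and a free overall rate. Both Z-pole flat directions are removed.
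- The inclusive NC data of Ref. [8] then determine the other eleven. The full 22-parameter fit closes with $ep$ data alone.
- In the charged-current (CC) channel, the $hWW$ couplings and the leptonic contact term are ratios of measured angular moments.

Section II reviews the formalism and defines our observables. Section III gives the angular distribution and specifies the analysis. Section IV contains the results, and we conclude in Section V. The supporting calculations are in the Appendix.

## II. REVIEW OF THE FORMALISM

### A. SMEFT couplings

We use the flavor-universal Warsaw basis [1] and the inputs $\alpha$, $G_F$ and $M_Z$. We work at tree level in the electroweak couplings and at linear order in $\hat C_k=v^2C_k/\Lambda^2$. Fermion masses are neglected. As in Ref. [10], we also neglect Higgs emission from the hadronic system through Yukawa couplings or the $hgg$ vertex. Table I lists the coefficients. The operator $O_{\varphi\Box}$ and all corrections to the Higgs decay only rescale the tagged rate, which we leave free.

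**TABLE I.** The 22 coefficients. Classes L and Q together form the 17 of Ref. [8].

| Class | Coefficients | Number |
|---|---|---|
| L | $C_{\varphi WB},\ C_{\varphi D},\ C^{(1)}_{\varphi\ell},\ C^{(3)}_{\varphi\ell},\ C_{\varphi e},\ C_{\ell\ell}$ | 6 |
| Q | $C^{(1)}_{\varphi q},\ C^{(3)}_{\varphi q},\ C_{\varphi u},\ C_{\varphi d},\ C^{(1)}_{\ell q},\ C^{(3)}_{\ell q},\ C_{eu},\ C_{ed},\ C_{\ell u},\ C_{\ell d},\ C_{qe}$ | 11 |
| H | $C_{\varphi W},\ C_{\varphi B},\ C_{\varphi\tilde W},\ C_{\varphi\tilde B},\ C_{\varphi\tilde WB}$ | 5 |

Let $s_w$ and $c_w$ be the sine and cosine of the weak angle. The standard input-scheme shifts are [2]

$$
\begin{aligned}
\Delta&=\tfrac12\hat C_{\varphi D}+2\hat C^{(3)}_{\varphi\ell}-\hat C_{\ell\ell},\qquad
\delta s_w^2=\frac{s_w^2c_w^2\Delta+s_wc_w\hat C_{\varphi WB}}{c_w^2-s_w^2},\\
\delta_W&\equiv\frac{\delta M_W^2}{M_W^2}=-\tfrac12\hat C_{\varphi D}-\frac{s_w^2\Delta+2s_wc_w\hat C_{\varphi WB}}{c_w^2-s_w^2}.
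\end{aligned}\tag{1}
$$

A chiral fermion $f$ with $g_f=T^3_f-Q_fs_w^2$ couples to the Z through

$$
-g_ZZ_\mu\bar f\gamma^\mu f\left[g_f\left(1-\tfrac12\Delta\right)-Q_f\,\delta s_w^2+\kappa_f\left(1+\frac hv\right)^2\right],\qquad
\kappa_f=T_f^3\hat C^{(3)}_{\varphi f}-\tfrac12\hat C^{(1)}_{\varphi f},\tag{2}
$$

where $g_Z=e/(s_wc_w)$, and $C^{(1)}_{\varphi f}$ means $C_{\varphi e}$, $C_{\varphi u}$ or $C_{\varphi d}$ for singlets. The W coupling is multiplied by $1+\hat C^{(3)}_{\varphi f}(1+h/v)^2$ and by a universal constant. The field-strength couplings of the Higgs boson are

$$
\frac hv\left[2b_{WW}W^+_{\mu\nu}W^{-\mu\nu}+b_{ZZ}Z_{\mu\nu}Z^{\mu\nu}+2b_{Z\gamma}Z_{\mu\nu}A^{\mu\nu}+b_{\gamma\gamma}A_{\mu\nu}A^{\mu\nu}\right],\tag{3}
$$

with $b_{WW}=\hat C_{\varphi W}$ and

$$
\begin{aligned}
b_{ZZ}&=c_w^2\hat C_{\varphi W}+s_w^2\hat C_{\varphi B}+s_wc_w\hat C_{\varphi WB},\\
b_{\gamma\gamma}&=s_w^2\hat C_{\varphi W}+c_w^2\hat C_{\varphi B}-s_wc_w\hat C_{\varphi WB},\\
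b_{Z\gamma}&=s_wc_w(\hat C_{\varphi W}-\hat C_{\varphi B})-\tfrac12(c_w^2-s_w^2)\hat C_{\varphi WB}.
\end{aligned}\tag{4}
$$

Equation (4) rotates a symmetric $2\times2$ matrix by the weak angle, so it is invertible. The CP-odd couplings $\tilde b$ multiply the same terms with one field strength dualized. They obey the same relations.

Requiring that $M_W$ and all Z couplings keep their SM values gives the two flat directions of the precision electroweak fit [3, 4]:

$$
\hat C^{(3)}_{\varphi\ell}=\hat C^{(3)}_{\varphi q}=\omega_W,\quad
\hat C^{(1)}_{\varphi f}=Y_f\,\omega_B,\quad
\hat C_{\varphi D}=2\omega_B,\quad
\hat C_{\varphi WB}=-\frac{s_w}{c_w}\omega_W-\frac{c_w}{2s_w}\omega_B,\quad
\hat C_{\ell\ell}=0.\tag{5}
$$

Here $Y_f=Q_f-T_f^3$, and $\omega_W$ and $\omega_B$ are arbitrary.

### B. Inclusive DIS

For an electron of chirality $\chi=\pm$ and a quark $f=u,d$ of chirality $\chi'$, the current-current amplitude is

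$$
A^f_{\chi\chi'}=-\frac{e^2Q_f}{Q^2}+\frac{g_Z^2\,\bar g^e_\chi\,\bar g^f_{\chi'}}{Q^2+M_Z^2}-\frac{C^f_{\chi\chi'}}{\Lambda^2}.\tag{6}
$$

The $\bar g$ are the brackets of Eq. (2) at $h=0$. The contact terms are $C^{u,d}_{LL}=C^{(1)}_{\ell q}\mp C^{(3)}_{\ell q}$, $C^f_{LR}=C_{\ell f}$, $C^f_{RL}=C_{qe}$ and $C^f_{RR}=C_{ef}$. Through next-to-leading order (NLO) in QCD, the $e^\mp p$ cross sections are

$$
\sigma^\mp_\chi\propto\sum_{f=u,d}\Big\{\big[(A^f_{\chi\chi})^2+(A^f_{\chi,-\chi})^2\big]\Phi_f\pm\big[(A^f_{\chi\chi})^2-(A^f_{\chi,-\chi})^2\big]\Psi_f\Big\}.\tag{7}
$$

Here $\Phi_f=[1+(1-y)^2]F_2^f-y^2F_L^f$ and $\Psi_f=[1-(1-y)^2]xF_3^f$, summed over up-type or down-type flavors.

The ten vertex coefficients enter Eq. (6) only through products of two electron couplings with four quark couplings. These products are unchanged if the electron couplings are scaled up and the quark couplings are scaled down by the same factor. Inclusive NC data therefore depend on at most $5+7=12$ combinations, and they are independent of $\omega_W$ and $\omega_B$.

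It follows that finite marginalized bounds on all 17 coefficients, as reported in Ref. [8], cannot come from these tree-level amplitudes alone. We have not traced the origin of the difference. The seven-parameter four-fermion fits of Ref. [8] are not affected.

### C. Observables of interest

We consider

$$e^-(k)+p(P)\to\ell(k')+h(p_h)+X,$$

with $\ell=\nu_e$ (CC) or $\ell=e^-$ (NC) and an unpolarized proton, whose mass we neglect. The proton emits the momentum $q=P-p_X$. We define

$$
Q^2=-q^2,\quad x=\frac{Q^2}{-2P\cdot q},\quad \hat s=(k+q)^2,\quad \bar y=1-\frac{\hat s+Q^2}{2x\,k\cdot P},\quad \rho=\frac{Q^2}{\hat s},\quad D=\hat s-m_h^2 .\tag{8}
$$

The physical region has $0<\bar y<1$ and $D>0$.

In the rest frame of $\ell h$, let $\theta$ and $\phi$ be the angles of $k'$ about the direction of $k$. The axis $\phi=0$ is opposite to the transverse momentum of the proton. With $z=\sin^2(\theta/2)$, the momentum transfer on the lepton line is

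$$
t=-(k-k')^2=M^2\tau z,\qquad \tau=\frac{D(1+\rho)}{M^2},\tag{9}
$$

where $M=M_W$ for CC and $M=M_Z$ for NC events. Our observable is the function $\Sigma$ defined by

$$
\frac{d\sigma}{dx\,dQ^2\,d\hat s\,dz\,d\phi}=\mathcal N(x,Q^2,\hat s)\,\frac{\Sigma(z,\phi)}{(1+\tau z)^2}.\tag{10}
$$

The factor $\mathcal N$ contains the flux, the phase space and the SM couplings. At fixed $(x,Q^2,\hat s)$, varying $z$ and $\phi$ leaves the hadronic system untouched. The inclusive process has no such variables.

## III. DESCRIPTION OF THE ANALYSIS

### A. The angular distribution

The hadronic tensor is described by three helicity structure functions $w_{1,2,3}(x,Q^2)\ge0$. The first two are transverse, and they are exchanged when the electron chirality is reversed. The third is longitudinal. They enter through five combinations, derived in Appendix A 2:

$$
\begin{aligned}
\rho H_0&=\bar y(w_1+w_2)+\tfrac12(1+\bar y)^2w_3, &
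H_1&=w_1+\bar y^2w_2+2\bar y\,w_3,\\
\sqrt{\rho/\bar y}\,H_2&=w_1+\bar y\,w_2+(1+\bar y)w_3, &
\sqrt{\rho/\bar y}\,H_3&=\bar y\,w_1+w_2+(1+\bar y)w_3,\\
H_4&=\bar y(w_1+w_2+2w_3)\propto \bar y F_2 .
\end{aligned}\tag{11}
$$

Comparing the coefficient of each $w_i$ gives

$$
H_1\le\frac{\rho}{\bar y}H_0,\qquad H_4=2\rho H_0+H_1-(1+\bar y)\sqrt{\rho/\bar y}\,H_2 .\tag{12}
$$

Define $\beta=b+i\chi\tilde b$ for each $hVV$ coupling. In Appendix A 1 we show that

$$
\Sigma=(1+\vartheta-2a\tau z)\,S-\frac{2}{M^2}\,\mathrm{Re}\,[\beta^*\mathcal U+\beta\,\mathcal V],\tag{13}
$$

where

$$
\begin{aligned}
S&=(1-z)H_0+zH_1+2\sqrt{z(1-z)}\,H_2\cos\phi,\\
\mathcal U&=(\hat s+Q^2)\left[zH_1+\sqrt{z(1-z)}\,H_2e^{-i\chi\phi}\right],\\
\mathcal V&=D\Big[\rho z^2H_1+2\rho z(1-z)H_0+z(1-z)H_4e^{2i\chi\phi}\\
&\qquad+\sqrt{z(1-z)}\,\big\{\rho zH_2(e^{-i\chi\phi}+2e^{i\chi\phi})+(1-z)H_3e^{i\chi\phi}\big\}\Big].
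\end{aligned}\tag{14}
$$

For CC events, $\chi=-1$, $\beta=\beta_{WW}$ and

$$
a=a_W=\hat C^{(3)}_{\varphi\ell},\qquad \vartheta=-\frac{2\delta_W}{1+\tau z}.\tag{15}
$$

For NC events, $\vartheta=2\delta s_w^2/g^e_\chi$ and $a$ is one of

$$
a_L=\frac{\hat C^{(1)}_{\varphi\ell}+\hat C^{(3)}_{\varphi\ell}}{1-2s_w^2},\qquad a_R=-\frac{\hat C_{\varphi e}}{2s_w^2}.\tag{16}
$$

Photon exchange is included in the NC case by replacing

$$
\beta H_i\to(\beta_{ZZ}+\eta\beta_{Z\gamma})H_i+\zeta(\beta_{Z\gamma}+\eta\beta_{\gamma\gamma})H_i^{\gamma Z},\qquad
\eta=-\frac{s_wc_w}{g^e_\chi}\Big(1+\frac1{\tau z}\Big),\quad
\zeta=s_wc_w\Big(1+\frac{M_Z^2}{Q^2}\Big),\tag{17}
$$

and likewise for $\beta^*$. The $H_i^{\gamma Z}$ are given by Eq. (11) with the real $\gamma Z$ interference structure functions.

The SM term $S$ contains only spherical harmonics with $L\le1$, whatever the $w_i$ may be. **Every higher harmonic of $\Sigma$ is therefore a null test that no change in the proton structure can imitate.** The quark-current operators only shift the $w_i$. The four-fermion operators do not contribute to the tagged process.

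### B. Data sets and treatment of the proton structure

We use three data sets:

- tagged NC events at two electron polarizations with known relative luminosity, which separates $\chi=\pm$;
- tagged CC events;
- the inclusive NC cross sections of Ref. [8], with two polarizations for each beam charge that is used.

In the tagged data, the $w_i(x,Q^2)$ are free functions, independent for NC and CC. This freedom includes the overall rates. In the inclusive data, the structure functions are taken as given, as in Ref. [8]. Adding a finite PDF covariance matrix to the errors does not change which directions are constrained.

We call a direction in coefficient space *flat* if its first-order effect on the data vanishes, or can be cancelled by shifts $\delta w_i$. A coefficient is *determined* if it vanishes along every flat direction.

The tagged data may be restricted to any open region $\Omega$ of the five-dimensional phase space. We need three conditions.

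- **(a)** On $\Omega$, $F_2>0$ and $Q^2<\bar y\hat s$.
- **(b)** On $\Omega$, the function $R=\zeta H_4^{\gamma Z}/H_4=\zeta F_2^{\gamma Z}/F_2^{ZZ}$ is not constant.
- **(c)** For $Q^2$ in some interval, the four functions $\Phi_u$, $\Phi_d$, $\pm\Psi_u$, $\pm\Psi_d$ are linearly independent over the measured values of $x$ and beam charge.

Condition (a) is a kinematic cut. By Eqs. (11) and (12), it implies $H_4>0$ and $H_0>H_1\ge 0$.

Condition (b) is easily met. In the parton model, $F_2^{\gamma Z}/F_2^{ZZ}$ is a weighted mean of $Q_f(g_L^f+g_R^f)/[(g_L^f)^2+(g_R^f)^2]$. For $s_w^2=0.23$ it lies between 0.62 and 0.90 for any PDFs. The factor $\zeta$ changes by a factor of 2.5 between $Q=M_Z/2$ and $Q=M_Z$.

The LHeC runs of Ref. [8] include both beam charges. Condition (c) then requires only that $\Phi_d/\Phi_u$ and $\Psi_d/\Psi_u$ depend on $x$, as they do in the proton.

## IV. SMEFT RESULTS

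### A. Lepton and Higgs-gauge operators

**Result 1.** *Under conditions (a) and (b), a direction is flat for the tagged NC and CC data if and only if its eleven components in classes L and H vanish.*

If those components vanish, the remaining operators only shift the $w_i$, so the direction is flat.

For the converse, consider a flat direction. The total first-order change of $\Sigma$ vanishes on $\Omega$. At fixed $(x,Q^2,\hat s)$ it is analytic in $z$ and $\phi$, so it vanishes for all $0<z<1$ and all $\phi$. We proceed in four steps.

*1. The second azimuthal harmonic.* Neither $S$ nor its variation with the $w_i$ contains $e^{2i\chi\phi}$. In the NC channel, the coefficient of this harmonic is

$$
-\frac{D}{M_Z^2}\,z(1-z)\,H_4\left[(\beta_{ZZ}+R\beta_{Z\gamma})+\eta\,(\beta_{Z\gamma}+R\beta_{\gamma\gamma})\right].\tag{18}
$$

Since $\eta$ depends on $z$ and $R$ does not, both parentheses vanish. By (b) they vanish for two different values of $R$. Hence $\beta_{ZZ}=\beta_{Z\gamma}=\beta_{\gamma\gamma}=0$. Equation (4) and its CP-odd counterpart then set $C_{\varphi WB}$ and all of class H to zero. In particular, $\beta_{WW}=0$.

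*2. The polar distribution.* With all $\beta=0$, the azimuthal average of Eq. (13) gives, in each channel,

$$
(1-z)\,\delta H_0+z\,\delta H_1+(\vartheta-2a\tau z)\left[(1-z)H_0+zH_1\right]=0 .\tag{19}
$$

This is an identity between rational functions of $z$. Its $z^2$ term is $2a\tau(H_0-H_1)$. Since $H_0>H_1$, we obtain $a_W=a_L=a_R=0$.

In the CC channel, Eq. (19) also has a pole at $z=-1/\tau$. Its residue is proportional to $\delta_W[(1+\tau)H_0-H_1]$. The bracket is positive, so $\delta_W=0$.

*3. The two chiralities.* At $z=0$, the NC version of Eq. (19) reads

$$\delta H_0+2H_0\,\delta s_w^2/g^e_\chi=0.$$

Both $H_0$ and $\delta H_0$ are symmetric under $w_1\leftrightarrow w_2$, so they are the same for both chiralities. Since $g^e_L\ne g^e_R$, we obtain $\delta s_w^2=0$.

*4. Inversion.* Equations (1), (4), (15) and (16) give

$$
\begin{aligned}
\hat C^{(3)}_{\varphi\ell}&=a_W,\qquad
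\hat C^{(1)}_{\varphi\ell}=(1-2s_w^2)a_L-a_W,\qquad
\hat C_{\varphi e}=-2s_w^2a_R,\\
\hat C_{\varphi WB}&=\frac{2s_w}{c_w}(b_{WW}-b_{\gamma\gamma})-2b_{Z\gamma},\qquad
\hat C_{\varphi D}=-2\delta_W-\frac{2\,\delta s_w^2}{c_w^2}-\frac{2s_w}{c_w}\hat C_{\varphi WB},\\
\hat C_{\ell\ell}&=\tfrac12\hat C_{\varphi D}+2a_W-\frac{(c_w^2-s_w^2)\,\delta s_w^2-s_wc_w\hat C_{\varphi WB}}{s_w^2c_w^2}.
\end{aligned}\tag{20}
$$

All of class L therefore vanishes, which proves Result 1.

The argument uses neither factorization into PDFs nor their evolution. It holds to all orders in $\alpha_s$ and includes higher-twist effects. The "only if" and "if" parts together show that eleven is the largest number that tagged data can determine without hadronic input.

Along the Z-pole flat directions of Eq. (5),

$$
a_W=\omega_W,\qquad a_L=\frac{\omega_W-\omega_B/2}{1-2s_w^2},\qquad a_R=\frac{\omega_B}{2s_w^2}.\tag{21}
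$$

Steps 1 and 2 determine $a_L$ and $a_R$ from NC events alone. Both degeneracies can thus be removed without using events with missing energy.

### B. The complete fit

**Result 2.** *Under conditions (a), (b) and (c), the tagged and inclusive data together determine all 22 coefficients of Table I.*

By Result 1, a flat direction lies in class Q. The electron couplings then have their SM values, and Eq. (6) gives

$$
\delta A^f_{\chi\chi'}=\frac{g_Z^2\,g^e_\chi\,\kappa_{f_{\chi'}}}{Q^2+M_Z^2}-\frac{C^f_{\chi\chi'}}{\Lambda^2}.\tag{22}
$$

Condition (c) applied to Eq. (7) implies $A^f_{\chi\chi'}\,\delta A^f_{\chi\chi'}=0$ on an interval of $Q^2$, for all $f$, $\chi$ and $\chi'$. Each SM amplitude is a nonzero rational function of $Q^2$, so $\delta A^f_{\chi\chi'}$ vanishes identically.

Its pole at $Q^2=-M_Z^2$ sets the four quark $\kappa_f$ to zero, and with them $C^{(1)}_{\varphi q}$, $C^{(3)}_{\varphi q}$, $C_{\varphi u}$ and $C_{\varphi d}$. Its constant term sets the seven four-fermion coefficients to zero. This proves Result 2.

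Table II compares combinations of data sets. Without CC events, steps 1–3 still give $a_L=a_R=\delta s_w^2=C_{\varphi WB}=0$, and hence $\Delta=0$. The argument for class Q is unchanged. Two directions survive, defined within class L by $C^{(1)}_{\varphi\ell}=-C^{(3)}_{\varphi\ell}$ and $\Delta=C_{\varphi e}=C_{\varphi WB}=0$. By Eq. (21), no nonzero combination of them is flat for the precision electroweak data.

**TABLE II.** Number of determined combinations among the 17 coefficients. Class H and the Higgs rates are marginalized.

| Data | Combinations | $\omega_W,\omega_B$ determined |
|---|---|---|
| Inclusive NC, as in Ref. [8] | at most 12 | no |
| Inclusive NC + precision electroweak | at most 15 | no |
| Inclusive NC + tagged NC | 15 | yes |
| Inclusive NC + tagged NC + precision electroweak | 17 | yes |
| Inclusive NC + tagged NC + tagged CC | **17** | yes |

### C. Estimators and statistical errors

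The CC channel has the larger rate and allows an explicit solution. We use the measured $M_W$ in Eq. (10), which removes $\vartheta$. Define

$$\langle f\rangle=\int_0^1dz\int\frac{d\phi}{2\pi}\,f\,\Sigma .$$

To zeroth order in the Wilson coefficients,

$$
H_0=\langle4-6z\rangle,\qquad H_1=\langle6z-2\rangle,\qquad H_2=\langle6\sqrt{z(1-z)}\cos\phi\rangle ,\tag{23}
$$

and $H_4$ follows from Eq. (12). Integrating Eq. (13) then gives

$$
b_{WW}-i\tilde b_{WW}=-\frac{6M_W^2\langle e^{2i\phi}\rangle}{D\,H_4},\qquad
a_W=\frac{15\langle6z^2-6z+1\rangle-b_{WW}\,(\rho D/M_W^2)(2H_0-H_1)}{\tau\,(H_0-H_1)} .\tag{24}
$$

Every quantity on the right-hand sides is measured in the tagged sample. The luminosity and the branching ratio cancel.

Dispensing with all hadronic input has a statistical cost. In practice the ratios $w_1:w_2:w_3$ will be known from inclusive CC scattering. One can then use the sample means of $z$ and $\xi=\sqrt{z(1-z)}\cos\phi$, which remain independent of the normalization. Their errors follow from four elementary integrals, given in Appendix A 3.

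To translate these errors into the flat directions, suppose that the precision electroweak data confine the coefficients to Eq. (5). Suppose also that $h\to\gamma\gamma$ and $h\to Z\gamma$ fix $b_{\gamma\gamma}=b_{Z\gamma}=0$. Equations (5) and (20) then give

$$
\hat C^{(3)}_{\varphi\ell}=a_W,\qquad
\hat C_{\varphi WB}=\frac{2s_w}{c_w}b_{WW},\qquad
\hat C_{\varphi D}=-\frac{4s_w^2}{c_w^2}\,(a_W+2b_{WW}).\tag{25}
$$

Table III evaluates the errors at three points. The choice $N=10^4$ is the order of the LHeC sample at $1\ \mathrm{ab}^{-1}$. Reference [13] selects 819 CC events per $100\ \mathrm{fb}^{-1}$ with unpolarized electrons, at a signal-to-background ratio of 12.

**TABLE III.** Statistical errors for $N$ CC events at one kinematic point, with $a_W$ and $b_{WW}$ fitted together. We take $Q^2=M_W^2$, $\bar y=2/3$, $w_2=w_3=0$, $m_h^2=2.4M_W^2$ and $s_w^2=0.23$. The value of $x$ refers to the LHeC. The last three columns are 95% CL half-widths from Eq. (25) for $N=10^4$ and $\Lambda=1$ TeV.

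| $\hat s/M_W^2$ | $x$ | $\sqrt N\sigma(a_W)$ | $\sqrt N\sigma(b_{WW})$ | $C^{(3)}_{\varphi\ell}$ | $C_{\varphi WB}$ | $C_{\varphi D}$ |
|---|---|---|---|---|---|---|
| 5 | 0.07 | 1.1 | 0.51 | 0.34 | 0.18 | 0.31 |
| 10 | 0.13 | 0.43 | 0.34 | 0.14 | 0.12 | 0.23 |
| 20 | 0.24 | 0.24 | 0.28 | 0.08 | 0.10 | 0.20 |

We note the following points.

- The $C_{\varphi WB}$ entries correspond to effective scales of 2.3 to 3.2 TeV. Reference [8] quotes about 1 TeV for the marginalized bound of Ref. [5].
- Using the ratios of the $w_i$ matters. At the middle point, the weight $z\cos2\phi$, which is a null test for any $w_i$, gives only $\sqrt N\sigma(b_{WW})=5.4$.
- The table is an illustration and not a collider projection. It omits the spread of events over phase space, backgrounds, acceptance, resolution and the errors of the external inputs.

## V. CONCLUSIONS

We have shown that Higgs-tagged events complete the SMEFT program of future DIS experiments. Inclusive NC scattering constrains at most 12 of the 17 coefficients studied in Ref. [8], and it leaves both exact Z-pole degeneracies in place. With tagged events, all 17 are determined by $ep$ data alone. This remains true after marginalizing over five further operators and the Higgs rates. Eleven of the 22 coefficients, including a pair that fixes the two degeneracies, require no knowledge of the proton structure.

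These statements hold at linear order in the Wilson coefficients and at tree level in the electroweak couplings. They establish that every direction is constrained, but not that every bound is strong. In particular, the tagged NC sample is small and has sizable backgrounds [13]. We have not performed a numerical 22-parameter projection. That would require a detector study and the electroweak and QED corrections [17], which shift the null tests by calculable amounts.

## Appendix A: Details of the amplitude, the hadronic tensor and the errors

### 1. The amplitude

Let $j$ be the lepton current, $J$ the hadronic current and $r=k-k'$. Both currents are conserved, so $r\cdot j=q\cdot J=0$. The SM amplitude is proportional to

$$\frac{2M^2}{v}\,\frac{j\cdot J}{(t+M^2)(Q^2+M^2)}.$$

The term $\kappa(1+h/v)^2$ in Eq. (2) corrects this in two ways. Its $h$-independent part gives the relative correction $\kappa/g$. Its part linear in $h$ gives a contact diagram, with relative correction $-(\kappa/g)(t+M^2)/M^2$. Their sum is $-a\,t/M^2$ with $a=\kappa/g$. The W case is identical, with $a=\hat C^{(3)}_{\varphi\ell}$.

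On the quark line, the same terms multiply each chiral current by a function of $Q^2$, which we absorb into $J$. The shifts of $M_W$ in the lepton-side propagator and of $s_w^2$ in the electron coupling give $\vartheta$. All other shifts are independent of $z$, $\phi$ and $\chi$, and we absorb them into the $w_i$.

Equation (3) and its dual replace $j\cdot J$ by $j\cdot J-(2/M^2)(bB+\tilde b\tilde B)$, where

$$
B=(r\cdot q)(j\cdot J)-(r\cdot J)(j\cdot q),\qquad \tilde B=\epsilon_{\mu\nu\alpha\beta}\,r^\mu j^\nu q^\alpha J^\beta,\qquad \epsilon_{0123}=-1 .\tag{A1}
$$

Exchanging a Z for a photon multiplies the lepton line by $\eta$. On the hadron line it replaces $J$ by $\zeta J^\gamma$. This gives Eq. (17).

In the $\ell h$ rest frame, introduce $n=(1,0,0,1)$, $\bar n=(1,0,0,-1)$ and $m_\pm=(0,1,\pm i,0)$. Write $u=\sqrt z$, $\bar u=\sqrt{1-z}$, $\psi=\chi\phi$ and $T=D(1+\rho)$. Then

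$$
\begin{aligned}
k&=\frac{\hat s+Q^2}{2\sqrt{\hat s}}\,n, &
k'&=\frac{D}{2\sqrt{\hat s}}\left[\bar u^2n+u^2\bar n+u\bar u\,(e^{-i\psi}m_\chi+e^{i\psi}m_{-\chi})\right],\\
q&=\frac{\sqrt{\hat s}}2(\bar n-\rho n), &
j&=\sqrt T\left(\bar u\,n+u\,e^{-i\psi}m_\chi\right).
\end{aligned}\tag{A2}
$$

Set $J_n=n\cdot J$ and $J_\pm=m_\pm\cdot J$. Current conservation gives $\bar n\cdot J=\rho J_n$. The scalar products are

$$
\begin{aligned}
j\cdot J&=\sqrt T\,A_0,\qquad A_0=\bar uJ_n+ue^{-i\psi}J_\chi,\\
j\cdot q&=\sqrt{T\hat s}\;\bar u,\qquad 2r\cdot q=m_h^2+Q^2+Tz,\\
2\sqrt{\hat s}\;r\cdot J&=\left[m_h^2+Q^2+D(1-\rho)z\right]J_n-Du\bar u\,(e^{-i\psi}J_\chi+e^{i\psi}J_{-\chi}).
\end{aligned}\tag{A3}
$$

Substitution gives $B=\tfrac12\sqrt T\,(U+V)$, with

$$
U=(\hat s+Q^2)\,ue^{-i\psi}J_\chi,\qquad
V=Du\left[\rho u^2e^{-i\psi}J_\chi+2\rho u\bar uJ_n+\bar u^2e^{i\psi}J_{-\chi}\right].\tag{A4}
$$

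In the basis $(n,\bar n,m_\chi,m_{-\chi})$, the components of $J$ are $\tfrac12(\rho J_n,J_n,-J_{-\chi},-J_\chi)$. The determinant of the components of $(r,j,q,J)$ is $\sqrt T(U-V)/8$. Since $\epsilon(n,\bar n,m_\chi,m_{-\chi})=-4i\chi$, we find $\tilde B=-\tfrac i2\chi\sqrt T(U-V)$.

Apart from the factor that gives $\vartheta$, the amplitude is thus proportional to

$$
\frac{1}{1+\tau z}\left[(1-a\tau z)A_0-\frac{\beta^*U+\beta V}{M^2}\right].\tag{A5}
$$

Summing over hadronic final states defines

$$H_0=\overline{|J_n|^2},\quad H_1=\overline{|J_\chi|^2},\quad H_2=\overline{J_\chi J_n^*},\quad H_3=\overline{J_{-\chi}J_n^*},\quad H_4=\overline{J_{-\chi}J_\chi^*}.$$

These are real, as shown below. Then $S=\overline{|A_0|^2}$, $\mathcal U=\overline{UA_0^*}$ and $\mathcal V=\overline{VA_0^*}$. Two-body phase space is uniform in $z$ and $\phi$, so Eqs. (13) and (14) follow.

As a check, for $w_2=w_3=0$ and $H_0=1$ we find

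$$\mathrm{Re}(\mathcal U+\mathcal V)=(\hat s+Q^2+D\bar yS)(H_1z+H_2\xi).$$

This reproduces the CP-even interference term of the partonic matrix element in Eq. (4) of Ref. [12], with $\lambda=-2b_{WW}$.

### 2. The hadronic tensor

For an unpolarized target, rotational invariance in the Breit frame makes the tensor diagonal in the three helicity vectors orthogonal to $q$. The diagonal entries are the $w_i$. They are non-negative for $WW$ and $ZZ$. For $\gamma Z$ they are real, by time-reversal invariance.

Let $p=xP$ and $\hat y=1-\bar y$. From Eq. (8),

$$n\cdot p=\frac{\sqrt{\hat s}}{\hat y},\qquad \bar n\cdot p=\frac{\rho\sqrt{\hat s}\,\bar y}{\hat y},\qquad m_\pm\cdot p=\frac{Q\sqrt{\bar y}}{\hat y}.$$

We label a vector $e$ orthogonal to $q$ by the triple $(\sqrt\rho\,n\cdot e,\ m_\chi\cdot e,\ m_{-\chi}\cdot e)$. Its square is the first entry squared minus the product of the other two. The longitudinal vector $(2p-q)/Q$ and the two transverse unit vectors are

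$$
e_0=\frac{(1+\bar y,\ 2\sqrt{\bar y},\ 2\sqrt{\bar y})}{\hat y},\qquad
e_1=\frac{(2\sqrt{\bar y},\ 1+\bar y,\ 1+\bar y)}{\hat y},\qquad
e_2=(0,-i\chi,i\chi).\tag{A6}
$$

The helicity vectors $(e_1\pm i\chi e_2)/\sqrt2$ and $e_0$ equal $\sqrt2/\hat y$ times

$$
v_1=(\sqrt{\bar y},1,\bar y),\qquad v_2=(\sqrt{\bar y},\bar y,1),\qquad v_3=\Big(\tfrac{1+\bar y}{\sqrt2},\sqrt{2\bar y},\sqrt{2\bar y}\Big).\tag{A7}
$$

We absorb the common factor into $\mathcal N$. The entries of the real matrix $\sum_iw_i\,v_iv_i^{T}$ then give Eq. (11).

### 3. Statistical errors

Set $M_W=1$ and $H_0=1$, and define $I_n=\int_0^1z^n(1+\tau z)^{-2}dz$. These integrals obey

$$
I_0=\frac1{1+\tau},\qquad I_1=\frac{\ln(1+\tau)-\tau I_0}{\tau^2},\qquad I_n+2\tau I_{n+1}+\tau^2I_{n+2}=\frac1{n+1}.\tag{A8}
$$

With $\mathcal Z=I_0-(1-H_1)I_1$, the SM expectation values at fixed $(x,Q^2,\hat s)$ are

$$
E[z^n]=\frac{I_n-(1-H_1)I_{n+1}}{\mathcal Z},\qquad
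E[z^n\xi]=\frac{H_2(I_{n+1}-I_{n+2})}{\mathcal Z},\qquad
E[\xi^2]=\tfrac12E[z(1-z)] .\tag{A9}
$$

By Eq. (13), the mean of $f=z$ or $f=\xi$ responds to the couplings as

$$
\partial_aE[f]=-2\tau\,\mathrm{Cov}(f,z),\qquad
\partial_bE[f]=-2\,\mathrm{Cov}\!\left(f,\frac{\mathrm{Re}(\mathcal U+\mathcal V)}{S}\right).\tag{A10}
$$

The factor $1/S$ cancels against the probability density, so only $I_0,\dots,I_3$ are needed. The CP-odd coupling affects neither mean. Let $G$ be the response matrix of Eq. (A10) and $\Gamma$ the covariance matrix of $(z,\xi)$. For large $N$, the covariance of $(a_W,b_{WW})$ is $G^{-1}\Gamma\,(G^{-1})^T/N$.

At the middle point of Table III we have $\tau=8.36$, $(H_1,H_2,H_3,H_4)=(0.15,\,0.3873,\,0.2582,\,0.1)$ and $(I_0,I_1,I_2,I_3)=(0.10684,\,0.01922,\,0.008181,\,0.004922)$. These give

$$
\Gamma=\begin{pmatrix}0.0258&0.00755\\0.00755&0.0434\end{pmatrix},\qquad
G=-\begin{pmatrix}0.431&0.272\\0.126&0.668\end{pmatrix}.\tag{A11}
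$$

Hence $N\sigma^2(a_W)=0.186$, $N\sigma^2(b_{WW})=0.119$ and $N\,\mathrm{Cov}(a_W,b_{WW})=-0.075$. The other rows are obtained in the same way.

For the weight $z\cos2\phi$, the response to $b_{WW}$ is $-DH_4(I_2-I_3)/\mathcal Z=-0.0274$. Its variance is $E[z^2]/2=0.0221$. This gives the value 5.4 quoted in Section IV C.
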